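\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,array,tabularx}
\usepackage{enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\proofidea}{\noindent\emph{Proof idea.}\ }

\title{One Normal Observation:\\ A Short Proof of the Cameron--Martin Frontier\\ for Spatial Confounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

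\begin{document}
\maketitle

\begin{abstract}
Observing a spatial field at ever finer scales does not always reveal the effect of a covariate. In a Gaussian spectral model whose confounding dies out at fine scales, Huang (2026) proved that a consistent estimator exists exactly when the covariate has infinite Cameron--Martin energy relative to the residual confounder. The theorem also contains two risk bounds, the strong consistency of generalized least squares with a working spectrum, and a dichotomy for arbitrary confounding classes. Its proof rests on Kakutani's theorem and seven auxiliary lemmas. We derive every part from one lemma, whose core is a single covariance identity: the complete record amounts to one normal observation of the effect, with a variance that is zero precisely when the energy is infinite. Apart from elementary facts, the only result quoted is Kolmogorov's criterion for series of independent variables. The constant in the two-point bound improves from $1/4$ to $1/(2\sqrt2)$.
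\end{abstract}

\noindent\textbf{Keywords:} spatial confounding; infill asymptotics; Cameron--Martin space; generalized least squares; normal location model.

\section{Introduction}\label{sec:intro}

A spatial regression of a response $Y$ on a covariate $X$ must separate the effect of $X$ from that of an unmeasured field $U$, usually from a single realization. Whether this can be done depends on how the fields behave at fine scales. The main theorem of \citet[Theorem~1]{Huang2026}, called there the Cameron--Martin frontier, gives the answer for Gaussian fields that are diagonal in a common eigenbasis. It is governed by one series, the energy $\cI$. If $\cI<\infty$, different effects give equivalent laws and every estimator obeys explicit lower bounds. If $\cI=\infty$ and confounding dies out at fine scales, generalized least squares (GLS) recovers the effect.

The original proof treats these assertions by different methods: Hellinger affinities and Kakutani's theorem for the laws, an infinite likelihood ratio for the Bayesian bound, and a weighted strong law for GLS. We show that all of them follow from the behaviour of one sequence, the errors of weighted least squares on the first $N$ modes.

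\paragraph{Contributions.}
\begin{enumerate}[leftmargin=2em,itemsep=2pt]
\item \textbf{One lemma for both sides of the frontier} (Lemma~\ref{lem:one}). Given the covariate, the least squares errors converge to a normal variable that is independent of the residuals. A degenerate limit gives consistency and singularity. A non-degenerate limit gives equivalence and turns both risk bounds into calculations on the real line.
\item \textbf{The full theorem, with a better constant} (Theorem~\ref{thm:frontier}). No hypothesis is added and no conclusion is dropped. The two-point bound gains a factor $\sqrt2$, and the exact two-point risk comes out of the same calculation (Remark~\ref{rem:exact}).
\end{enumerate}
Appendix~\ref{app:proofs} contains the entire proof.

\section{The literature: identification theory and classical tools}\label{sec:literature}

\subsection{Identification theory}

For a deterministic regressor, the link between error-free estimation and the reproducing kernel Hilbert space of the noise goes back to \citet{Grenander1950} and \citet{Parzen1961}. \citet{BolinWallin2024} use that space to find the almost sure limits of spatial GLS, including a random limit for smooth covariates, and they also treat eigenbasis observations. \citet{DattaStein2025} obtain a smoothness threshold for estimating the slope between confounded Gaussian fields in $\R^d$. The statement proved here is due to \citet{Huang2026}, whose proof is the only earlier one known to us.

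\subsection{Where this paper stands}

Our ingredients are classical. The covariance structure of successive least squares estimates is the \emph{canonical joint distribution} of group sequential analysis \citep{JennisonTurnbull2000}. It expresses the independence of recursive residuals \citep{BrownDurbinEvans1975} and is a discrete form of Brownian time inversion. The degenerate case of Lemma~\ref{lem:one}(b) is the one-regressor case of the strong consistency theorem of \citet{AndersonTaylor1976}. Splitting one coordinate off a Gaussian measure is a standard device \citep{Bogachev1998}. The two-point method is that of \citet{LeCam1973}, and the integration by parts behind the Bayesian bound is that of \citet{vanTrees1968}; see \citet{GillLevit1995} and \citet{GassiatStoltz2024} for general versions. We share with \citet{Huang2026} the use of Kolmogorov's criterion and three short routine arguments: a $\chi^2$ Laplace transform, a passage to a subsequence, and the splitting of a weighted average.

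What we add is the observation that the one covariance identity yields the whole theorem. The original argument could also be shortened by conditioning on $X$ and quoting the Cameron--Martin theorem, a general van Trees inequality and a martingale strong law. That would move the work into the citations, and we use none of the three.

\section{Framework}\label{sec:framework}

\subsection{Confounding in the spectral domain}

Let $Y=\beta X+U$, where $X$ and $U$ are centred, jointly Gaussian fields whose coefficient pairs $(x_j,u_j)$ in a fixed orthonormal basis are uncorrelated for different $j$. Regressing $u_j$ on $x_j$ gives $u_j=\alpha_jx_j+v_j$. The coefficients of $Y$ are then
\begin{equation}\label{eq:model}
y_j=\gamma_jx_j+v_j,\qquad \gamma_j=\beta+\alpha_j,\qquad x_j\sim N(0,f_j),\quad v_j\sim N(0,g_j),
\end{equation}
with all the $x_j$ and $v_j$ independent. As in \citet{Huang2026}, the variances $f_j$ and $g_j$ are positive. Nothing else about the fields will be used. We write $P_\gamma$ or $P_{\beta,\alpha}$ for the law of the \emph{complete record} $(x_j,y_j)_{j\ge1}$, and set
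\[
q_j=\frac{f_j}{g_j},\qquad \cI=\sum_jq_j,\qquad \cN_q=\Big\{\delta:\sum_j\delta_j^2q_j<\infty\Big\},\qquad \cA_0=\{\alpha:\alpha_j\to0\}.
\]
The squared norm of $X$ in the Cameron--Martin space of the residual field is $\sum_jx_j^2/g_j$. By Lemma~\ref{lem:one}(a), $X$ is almost surely inside that space if $\cI<\infty$ and almost surely outside it if $\cI=\infty$.

\subsection{Observation scheme and consistency}

Under \emph{spectral infill}, an estimator $T_N$ is a measurable function of $(x_j,y_j)_{j\le N}$. We call $\beta$ \emph{consistently estimable} over a set of parameters $(\beta,\alpha)$ if one sequence $T_N$ tends to $\beta$ in probability at every point of the set.

\section{The Cameron--Martin frontier}\label{sec:frontier}

\subsection{Main theorem}

The following is Theorem~1 of \citet{Huang2026}, where \eqref{eq:twopoint} appears with the constant $1/4$.

\begin{theorem}[Cameron--Martin frontier]\label{thm:frontier}
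Consider model \eqref{eq:model} under spectral infill, for given $(f_j)$ and $(g_j)$.
\begin{enumerate}[label=(\roman*),itemsep=2pt]
\item \textbf{Impossibility.} Suppose $\cI<\infty$ and fix any $\alpha$. The laws $P_{\beta,\alpha}$, $\beta\in\R$, are all equivalent, and $\beta$ is not consistently estimable over a set that contains two of these parameters. Every measurable real function $T$ of the complete record satisfies, for all $\beta_0,\beta_1$ and $\Delta=\abs{\beta_1-\beta_0}$,
\begin{equation}\label{eq:twopoint}
\max_{i=0,1}P_{\beta_i,\alpha}\big(\abs{T-\beta_i}\ge\Delta/2\big)\ge\frac1{2\sqrt2}\,e^{-\Delta^2\cI/4}.
\end{equation}
For each absolutely continuous probability density $\pi$ on $\R$ with $J(\pi)=\int(\pi')^2/\pi<\infty$, it also satisfies
\begin{equation}\label{eq:bayes}
\int\E_{\beta,\alpha}(T-\beta)^2\,\pi(\beta)\,d\beta\ge\frac1{\cI+J(\pi)}.
\end{equation}
\item \textbf{Possibility.} Suppose $\cI=\infty$, and let $h_j>0$ be such that $g_j/h_j$ is bounded away from zero and infinity. If $\alpha_j\to\alpha_\infty\in\R$, then
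\[
\hat\beta_N=\frac{\sum_{j\le N}x_jy_j/h_j}{\sum_{j\le N}x_j^2/h_j}\longrightarrow\beta+\alpha_\infty\qquad\text{almost surely}.
\]
Thus $\hat\beta_N$, which does not involve $g$, is consistent over $\R\times\cA_0$ for every such $g$.
\item \textbf{Dichotomy.} Let $\cA$ be a set of real sequences. If $c+\alpha-\alpha'\in\cN_q$ for some constant $c\ne0$ and some $\alpha,\alpha'\in\cA$, then $\beta$ is not consistently estimable over $\R\times\cA$. Otherwise $P_{\beta,\alpha}$ and $P_{\beta',\alpha'}$ are singular whenever $\beta\ne\beta'$ and $\alpha,\alpha'\in\cA$. For $\cA_0$ the first case occurs exactly when $\cI<\infty$, and in the second case \textup{(ii)} applies.
\end{enumerate}
\end{theorem}

\proofidea Move the association along a line $\gamma+t\delta$ and estimate $t$ by weighted least squares from $N$ modes. Given $X$, an earlier error and a later one have covariance equal to the variance of the later one. The errors therefore have independent increments with telescoping variances, and converge to $\eps\sim N(0,1/Q)$, where $Q=\sum_j\delta_j^2x_j^2/g_j$. If $Q=\infty$, the record determines $t$. If $Q<\infty$, it depends on $t$ only through the normal observation $t+\eps$. The three parts correspond to three directions: $\delta\equiv1$ for (i), $\delta=g/h$ for (ii), and a difference of two associations for (iii). The details are in Appendix~\ref{app:proofs}.

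\subsection{What the reduction replaces}

Table~\ref{tab:compare} compares the two proofs. Kakutani's theorem, Hellinger distances, the infinite likelihood ratio, Kronecker's lemma and the weighted strong law all drop out, and no new theorem is quoted in their place.

\begin{table}[ht]
\centering\small
\caption{The route to each assertion. Both proofs quote Kolmogorov's convergence criterion.}\label{tab:compare}
\begin{tabularx}{\textwidth}{l>{\raggedright\arraybackslash}X>{\raggedright\arraybackslash}X}
\toprule
Assertion & \citet{Huang2026} & Here, from Lemma~\ref{lem:one}\\
\midrule
Equivalence & Affinities, their summability, and the theorem of \citet{Kakutani1948} & A normal density is positive\\
Singularity & The same & The limit $\eps$ is zero\\
Two-point bound & Product of affinities, compared with total variation & A common lower bound for two normal densities\\
Bayesian bound & Infinite likelihood ratio, and a van Trees lemma for conditional exponential families & Integration by parts for one normal observation\\
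Noise of GLS & Weighted strong law, through Kronecker's lemma & The limit $\eps$ is zero for $\delta=g/h$\\
\bottomrule
\end{tabularx}
\end{table}

\section{Discussion}\label{sec:discussion}

The two sides of the frontier are the two cases of one statement. With the confounding held fixed, the complete record measures $\beta$ once, with a normal error whose precision is the squared Cameron--Martin norm of the covariate. The energy $\cI$ is the mean of that precision, and it enters the risk bounds only through a last application of Jensen's inequality.

\paragraph{Limitations.} The proof passes from zero correlation to independence, so it relies on the Gaussian residuals assumed in Theorem~\ref{thm:frontier}. It does not replace Kakutani's theorem in the non-Gaussian extensions of \citet{Huang2026}, and we have not treated the separate results of that paper on fixed resolution.

\appendix
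\section{Complete proofs}\label{app:proofs}

\subsection{Classical results used without proof}

Besides basic integration theory we use two textbook facts.
\begin{enumerate}[label=(C\arabic*),leftmargin=3em,itemsep=2pt]
\item \emph{Gaussian families.} Linear combinations of jointly Gaussian variables, together with their $L^2$ limits, are jointly Gaussian. Mutually uncorrelated subfamilies of a jointly Gaussian family are independent.
\item \emph{Kolmogorov's criterion} \citep[Section~2.5]{Durrett2019}. A series of independent centred variables with summable variances converges almost surely and in $L^2$.
\end{enumerate}

\subsection{Auxiliary lemma}

Let $\delta$ be a real sequence, not identically zero. We discard the null event that some $x_j$ vanishes, and take $N$ no smaller than the first index at which $\delta_j\ne0$. Define
\[
Q_N=\sum_{j\le N}\frac{\delta_j^2x_j^2}{g_j},\qquad Q=\lim_NQ_N\in(0,\infty],\qquad \eps_N=\frac1{Q_N}\sum_{j\le N}\frac{\delta_jx_jv_j}{g_j}.
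\]

\begin{lemma}[The limiting least squares error]\label{lem:one}\leavevmode
\begin{enumerate}[label=(\alph*),itemsep=1pt]
\item Almost surely, $Q<\infty$ if $\delta\in\cN_q$ and $Q=\infty$ if $\delta\notin\cN_q$.
\item The sequence $\eps_N$ has an almost sure limit $\eps$. Put $r_j=v_j-\delta_jx_j\eps$ and $W=(x_j,r_j)_{j\ge1}$. Given $W$, the law of $\eps$ is $N(0,1/Q)$. In particular, $\eps=0$ almost surely if $\delta\notin\cN_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\E Q=\sum_j\delta_j^2q_j$, which settles the first case. In the second,
\[
\E e^{-Q/2}=\prod_j(1+\delta_j^2q_j)^{-1/2}\le\Big(1+\sum_j\delta_j^2q_j\Big)^{-1/2}=0 .
\]

(b) Since $x=(x_j)$ and $(v_j)$ are independent, we may fix $x$. The $v_j$ and $\eps_N$ are then centred and jointly Gaussian, with
\begin{equation}\label{eq:cov}
\Cov(v_j,\eps_N)=\delta_jx_j/Q_N\qquad(j\le N).
\end{equation}
Multiplying by $\delta_jx_j/(g_jQ_M)$ and summing over $j\le M$ gives $\Cov(\eps_M,\eps_N)=1/Q_N$ for all $M\le N$. The increments $\eps_{N+1}-\eps_N$ are therefore uncorrelated, hence independent, and their variances $1/Q_N-1/Q_{N+1}$ have a finite sum. By (C2), $\eps_N\to\eps$ almost surely and in $L^2$. In the limit, $\eps\sim N(0,1/Q)$ and \eqref{eq:cov} reads $\Cov(v_j,\eps)=\delta_jx_j\Var\eps$, that is, $\Cov(r_j,\eps)=0$. By (C1), $\eps$ is independent of the sequence $(r_j)$ given $x$.
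\end{proof}

\subsection{Proof of Theorem~\ref{thm:frontier}}

\emph{Idea.} Steps 1--3 use the lemma when $\eps$ has a density, and Steps 4--5 use it when $\eps=0$.

\medskip
\emph{Step 1 (part (i): one normal observation).} Fix a sequence $\gamma$ and a non-zero $\delta\in\cN_q$. Under the association $\gamma+t\delta$,
\[
y_j=\gamma_jx_j+r_j+\delta_jx_j(t+\eps).
\]
The record is thus $F(W,t+\eps)$, where neither the measurable map $F$ nor $W$ depends on $t$. Let $k$ be the $N(0,1/Q)$ density. By Lemma~\ref{lem:one}, every measurable function $G\ge0$ of the record satisfies
\begin{equation}\label{eq:reduction}
\E_{\gamma+t\delta}\,G=\E\int G\big(F(W,z)\big)\,k(z-t)\,dz .
\end{equation}
As $k>0$, whether the right side vanishes does not depend on $t$. So the laws $P_{\gamma+t\delta}$ are all equivalent. Estimators cannot converge in probability to different constants under equivalent laws, because a subsequence would converge almost surely under the first law, and then to the same constant under the second.

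When $\cI<\infty$, the choice $\gamma=\alpha$, $\delta\equiv1$, $t=\beta$ gives the qualitative claims of (i). We keep this choice in Steps 2 and 3, so that $\E Q=\cI$, and abbreviate $T(F(W,z))$ to $T(z)$.

\medskip
\emph{Step 2 (part (i): two-point bound).} Let $m=(\beta_0+\beta_1)/2$. From $(z-\beta_i)^2\le2(z-m)^2+\Delta^2/2$ we get
\[
k(z-\beta_i)\ge e^{-\Delta^2Q/4}\,k\big(\sqrt2\,(z-m)\big),\qquad i=0,1 .
\]
For each $z$, the inequality $\abs{T(z)-\beta_i}\ge\Delta/2$ holds for at least one $i$. By \eqref{eq:reduction}, the two probabilities in \eqref{eq:twopoint} therefore add up to at least $\E e^{-\Delta^2Q/4}/\sqrt2$. Jensen's inequality now gives \eqref{eq:twopoint}.

\medskip
\emph{Step 3 (part (i): Bayesian bound).} Fix $W$ and consider the probability density $p(\beta,z)=\pi(\beta)k(z-\beta)$. For almost every $\beta$ we have $\partial_\beta p=sp$, where $s=\pi'(\beta)/\pi(\beta)+Q(z-\beta)$. (A zero of $\pi$ is a minimum, so $\pi'$ vanishes there if it exists, and we read $0/0$ as $0$.) Under $p$, the variable $z-\beta$ is $N(0,1/Q)$ and independent of $\beta$, whence $\iint s^2p=J(\pi)+Q$. For fixed $z$,
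\[
\int_a^bp\,d\beta=\Big[\big(\beta-T(z)\big)p\Big]_a^b+\int_a^b\big(T(z)-\beta\big)sp\,d\beta .
\]
The function in brackets is integrable in $\beta$, being $\pi$ times a bounded function, so it tends to zero along suitable sequences $a\to-\infty$ and $b\to\infty$. Hence $\int p\,d\beta\le\int\abs{T(z)-\beta}\abs s\,p\,d\beta$. Integrating over $z$ and applying the Cauchy--Schwarz inequality yields
\[
\iint\big(T(z)-\beta\big)^2p\;\ge\;\frac1{Q+J(\pi)} .
\]
Averaging over $W$, with \eqref{eq:reduction} on the left and Jensen's inequality on the right, gives \eqref{eq:bayes}.

\medskip
\emph{Step 4 (part (ii)).} Take $\delta_j=g_j/h_j$ and $C=\sup_j\delta_j$. Since $\inf_j\delta_j>0$ and $\cI=\infty$, we have $\delta\notin\cN_q$, so $Q_N\to\infty$ and $\eps_N\to0$ almost surely. The denominator $D_N=\sum_{j\le N}x_j^2/h_j$ is at least $Q_N/C$, and $\sum_{j\le N}x_jv_j/h_j=Q_N\eps_N$. For $M\le N$, therefore,
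\[
\abs{\hat\beta_N-\beta-\alpha_\infty}\le\frac1{D_N}\sum_{j\le M}\abs{\alpha_j-\alpha_\infty}\frac{x_j^2}{h_j}+\sup_{j>M}\abs{\alpha_j-\alpha_\infty}+C\abs{\eps_N}.
\]
Let $N\to\infty$ and then $M\to\infty$.

\medskip
\emph{Step 5 (part (iii)).} If $\delta\in\cN_q$, then $P_\gamma$ and $P_{\gamma+\delta}$ are equivalent by Step~1 (and equal if $\delta=0$). If $\delta\notin\cN_q$, consider the statistic
\begin{equation}\label{eq:stat}
\frac1{Q_N}\sum_{j\le N}\frac{\delta_jx_j(y_j-\gamma_jx_j)}{g_j},
\end{equation}
which equals $t+\eps_N$ under the association $\gamma+t\delta$. It tends almost surely to $0$ under $P_\gamma$ and to $1$ under $P_{\gamma+\delta}$, so these laws are singular.

The associations of $(\beta,\alpha)$ and $(\beta',\alpha')$ differ by $\delta=c+\alpha-\alpha'$ with $c=\beta-\beta'$. Since equivalence rules out consistency (Step~1), both alternatives follow. Finally, if $\alpha,\alpha'\in\cA_0$ and $c\ne0$, then $\delta_j\to c$, so $\delta\in\cN_q$ exactly when $\cI<\infty$. \qed

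\begin{remark}[The exact two-point risk]\label{rem:exact}
Let $\cI<\infty$, $\Delta>0$ and $Q=\sum_jx_j^2/g_j$, and let $\Phi$ be the standard normal distribution function. Using $\min_ik(z-\beta_i)$ as the common lower bound in Step~2 shows that the left side of \eqref{eq:twopoint} is at least $\E\,\Phi(-\Delta\sqrt Q/2)$. This value is attained. Indeed, $z=\beta+\eps$ is a function of the record, namely the limit of \eqref{eq:stat} with $\gamma=\alpha$ and $\delta\equiv1$, and reporting the $\beta_i$ nearer to $z$ errs with exactly this probability under either law.
\end{remark}

\end{document}
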